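# Locally minimax estimation of linear functionals in the nonlinear Darcy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe the solution of $\operatorname{div}(f\nabla u)=g>0$ in white noise, with $f\in H^s$ and $s>d/2+1$. We construct one estimator that attains the local minimax risk, up to a constant, at every conductivity and for every bounded linear functional. No assumption is made on the critical points of $u$. For functionals $\int f\psi$, the rate is determined by the Sobolev regularity of the solution of a transport equation. We deduce the conjecture of Liu, Chang and Hu on anisotropic references, in a stronger form. We also compute the rate exponent for Morse–Smale potentials with saddles, and prove a sharp universal exponent for arbitrary smooth potentials.

## 1. Introduction

### 1.1 Setting

Let $\mathcal O\subset\mathbb R^d$, $d\ge2$, be a bounded connected smooth domain, and let $g\in C^\infty(\overline{\mathcal O})$ be strictly positive. Write $L_hz=\operatorname{div}(h\nabla z)$. For $f>0$, let $u_f$ solve $L_fu_f=g$ with $u_f=0$ on $\partial\mathcal O$. We observe
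$$Y=u_f+\varepsilon\mathbb W,\qquad \varepsilon=N^{-1/2},$$
where $\mathbb W$ is white noise on $L^2(\mathcal O)$ and $N\ge2$ is real. Throughout,
$$s>d/2+1,\qquad R=N^{1/(2s+4)},\qquad\text{so that }\varepsilon=R^{-s-2}.$$
The parameter classes are
$$\mathcal F_M=\{f:\|f\|_{H^s}\le M,\ f\ge1/M\},\qquad \mathcal B_\eta=\{f:\|f-f_0\|_{H^s}\le\eta\}.$$

For nonzero $\psi\in C_c^\infty(\mathcal O)$, let $\mathfrak R_N(\mathcal F)$ be the minimax expected absolute error for $\int f\psi$ over $\mathcal F$. Its exponent is $e(\mathcal F)=\liminf_N\log(1/\mathfrak R_N(\mathcal F))/\log N$. Put
$$\mathsf e(T)=\min\Big\{\frac{2s+T}{4s+8},\frac12\Big\},\qquad a_N(T)=N^{-1/2}\Big(1+\int_1^R\rho^{3-T}d\rho\Big)^{1/2}.$$
Thus $a_N(T)\asymp N^{-\mathsf e(T)}$ for fixed $T\neq4$, and $a_N(4)\asymp\sqrt{\log N/N}$.

### 1.2 Previous results

Nickl and Paternain [6] showed that the efficient information for $\int f\psi$ can vanish. The best rates known are those of Liu, Chang and Hu [5].

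Call $f$ *single-well* if $u_f$ has exactly one critical point $x_f$, with Hessian $H>0$, and put $T(f)=\operatorname{tr}H/\lambda_{\max}(H)$. Condition (C) says that $\psi(x_f)=0$ and that $\psi$ has the same time integral along all nonconstant trajectories of $\nabla u_f$. For a smooth single-well $f_0$ with $T_0=T(f_0)$, the paper [5] proves the following.

* In the **linearised** experiment, for $s\ge0$, the minimax rate is $a_N(T_0)$ if (C) fails and $N^{-1/2}$ otherwise (Theorem 3.1). The lower bound carries over to the nonlinear experiment (Theorem 3.3).
* In the **nonlinear** experiment, matching upper bounds hold in two cases. One is classes with isotropic Hessians, for $s$ above a threshold between $d/2+2$ and $d/2+3$ (Theorem 3.4). The other is $T_0>4$, where general Hessians require roughly $s>d+1/2$ (Theorem 3.7).
* For $d\le4$, the local exponent is identified at the constant conductivity on the ball (Corollary 3.8).

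Conjecture 6.1 of [5] states that $\lim_{\eta\downarrow0}e(\mathcal B_\eta)=\mathsf e(T_0)$ if $T_0\le4$, (C) fails and $s$ is large. Multiple, degenerate and saddle-type critical points are left open there, as is efficiency.

### 1.3 New results

The derivative of $f\mapsto u_f$ is $A_fh=-L_f^{-1}\operatorname{div}(h\nabla u_f)$. For $\ell\in(H^s)^*$ define
$$\omega_N(f,\ell)=\sup\{\ell(h):\|h\|_{H^s}\le1,\ \|A_fh\|_2\le\varepsilon\}.$$
This modulus is the order of the minimax risk in the experiment linearised at $f$ [4]. The main theorem shows that it is also the local risk in the nonlinear experiment.

**Theorem 1.** There is an estimator $\hat f_N$, depending only on $\mathcal O,g,s,N$, with the following property. For each $M$ there are $C,\gamma_0>0$ such that, for all $f\in\mathcal F_M$, $\ell\in(H^s)^*$ and $N\ge2$:

(a) $\mathbb E_f|\ell(\hat f_N)-\ell(f)|^2\le C\,\omega_N(f,\ell)^2$.

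(b) For $0<\gamma\le\gamma_0$ there is $f'$ with $\|f'-f\|_{H^s}\le\gamma$ and $\|u_{f'}-u_f\|_2\le\varepsilon$ such that every estimator of $\ell$ has expected absolute error at least $\gamma\,\omega_N(f,\ell)/4$ at $f$ or at $f'$.

(c) If $\ell=A_f^*\varphi$ with $\varphi\in L^2$, then $\sqrt N(\ell(\hat f_N)-\ell(f))\to\mathbb W(\varphi)$ in mean square. The limit is normal with the efficient variance $\|\varphi\|_2^2$.

Now take $\ell(h)=\int h\psi$. Let $\phi_t$ be the flow of $\nabla u_f$, and let $\tau(x)\in[0,\infty]$ be its exit time from $\mathcal O$. Define
$$w_f(x)=-\int_0^{\tau(x)}\psi(\phi_tx)\,dt,\qquad \Omega_f(r)=\inf_{z\in H^2(\mathbb R^d)}\big(\|w_f-z\|_2+r^2\|z\|_{H^2}\big),$$
with $w_f=0$ outside $\mathcal O$. Put $\mathsf T(f,\psi)=\sup\{T\in[0,4]:w_f\in H^{T/2}\}$.

**Theorem 2 (arbitrary potentials).** Let $f\in\mathcal F_M$ and write $\omega(R)=\omega_N(f,\psi)$.

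(a) Uniformly in $f$,
$$R^s\omega(R)\lesssim\Omega_f(1/R)\lesssim\sum_{j\ge0}(2^jR)^s\omega(2^jR).$$

(b) $\liminf_N\log(1/\omega_N(f,\psi))/\log N=\mathsf e(\mathsf T(f,\psi))$.

(c) If $f\in C^\infty(\overline{\mathcal O})$, then $\mathsf T(f,\psi)\ge1$. So the exponent is at least $(2s+1)/(4s+8)$, however degenerate the critical set is.

**Theorem 3 (single wells).** Let $f_0$ be smooth. Suppose that $\mathcal B_\eta\subset\mathcal F_M$ consists of single-well conductivities; this holds for small $\eta$ if $f_0$ is single-well. For every nonzero $\psi$, whether or not (C) holds:

(a) $\mathbb E_f|\int(\hat f_N-f)\psi|^2\lesssim a_N(T(f))^2$, uniformly over $\mathcal B_\eta$.

(b) $\mathfrak R_N(\{f\in\mathcal B_\eta:T(f)\ge T_0-1/\log N\})\asymp a_N(T_0)$ as $N\to\infty$.

(c) With $T_\eta=\min_{\mathcal B_\eta}T$, we have $\mathfrak R_N(\mathcal B_\eta)=N^{-\mathsf e(T_\eta)+o(1)}$. If $T_\eta>4$, then $\mathfrak R_N(\mathcal B_\eta)\asymp N^{-1/2}$.

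Since $T_\eta\to T_0$, part (c) proves the conjecture for every $s>d/2+1$ and without its hypothesis on (C). Part (a) also lowers the thresholds in Theorems 3.4 and 3.7 of [5] to $s>d/2+1$.

Call a smooth $f_0$ *Morse–Smale* if the critical points of $u_{f_0}$ are nondegenerate and their stable and unstable manifolds meet transversally. At a critical point $c$ with Hessian $H_c$, let $\lambda_c=\lambda_{\max}(H_c)$. This is positive because $\operatorname{tr}H_c=g(c)/f_0(c)$. Let $Q_c$ be the sum of the *positive* eigenvalues of $H_c$, and put
$$T_*=\min_c Q_c/\lambda_c .$$

**Theorem 4 (several wells and saddles).** Let $f_0$ be Morse–Smale.

(a) For every $\psi$, $\mathsf T(f_0,\psi)\ge\min(T_*,4)$ and $\lim_{\eta\downarrow0}e(\mathcal B_\eta)\ge\mathsf e(T_*)$. If $T_*>4$, then $\mathfrak R_N(\mathcal B_\eta)\asymp N^{-1/2}$ for small $\eta$.

(b) Both inequalities are equalities for all $\psi$ outside a proper $C^1$-closed subspace of $C_c^\infty(\mathcal O)$. They are also equalities if $\psi(c)\ne0$ at a critical point with exactly one positive eigenvalue.

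For example, take $u=(x_1^2-1)^2+3x_2^2-2$, $\mathcal O=\{u<0\}\subset\mathbb R^2$, $f_0=1$ and $g=\Delta u>0$. The two minima have $Q_c/\lambda_c=7/4$, and the saddle has $Q_c/\lambda_c=1$. If $\psi(0)\ne0$, the saddle determines the rate. Thus Theorem 2(c) is sharp.

**Method and credit.** The estimator solves a Tikhonov problem for the PDE with a smoothed observation in place of $u$, as in Wang's plug-in method [9]. We undersmooth, and remove the resulting nonlinear bias by adding independent *imaginary* noise. That device is due to Stefanski and Cook [8]. The two-point benchmark follows Cai and Low [2]. Weighted energy identities for the transport operator are classical; see [1]. From [5] we take identity (2) below, the commutator treatment of the bias, and the idea of breaking (C) by perturbing the potential. Related spectral results for Morse–Smale flows are in [3].

**Scope.** We do not treat $s\le d/2+1$, or optimality when $f$ is known near the boundary. Outside the parametric case, Theorems 3(c) and 4 identify exponents, not logarithmic factors.

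## 2. Two transport estimates

Write $u=u_f$, $b=\nabla u$ and $V=H^2\cap H_0^1$. The following standard facts hold uniformly over $\mathcal F_M$.

* $H^s$ is an algebra, multiplies $H^2$, and embeds in $W^{2,q}\subset C^{1,1-d/q}$ for some fixed $q\in(d,\infty)$. Also $\|L_hz\|_2\lesssim\|h\|_{C^1}\|z\|_V$.
* $L_f:V\to L^2$ is an isomorphism. Bootstrapping $\Delta u=(g-\nabla f\cdot\nabla u)/f$ gives $\|u\|_{H^{s+1}}\lesssim1$.
* For $d/2+1<s'<s$, the set $\mathcal F_M$ is compact in $H^{s'}$, and $f\mapsto u_f$ is continuous from it into $C^2(\overline{\mathcal O})$.
* By the maximum principle and Hopf's lemma, $u<0$ in $\mathcal O$ and $b$ points strictly outward on $\partial\mathcal O$. By compactness, $|u|+|b|\gtrsim1$.

Let $\mathcal E$ be Stein's extension operator followed by a fixed cutoff. Let $P_R$ be the Fourier multiplier with symbol $m(\xi/R)$, where $m$ is smooth, real and radial, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Estimating its kernel gives
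$$\|[P_R,B]F\|_2\lesssim R^{-1}\|\nabla B\|_\infty\|F\|_2.\tag{1}$$

For $h\in H^s$ and $z\in V$ put
$$\beta(h,z)=\int uL_hz=-\int h\,b\cdot\nabla z=\int\operatorname{div}(hb)\,z .$$
Since $\int u_fL_fz=\int gz$,
$$\langle A_fh,L_fz\rangle=-\beta(h,z)=\langle u_{f+h}-u_f,L_{f+h}z\rangle.\tag{2}$$
Hence $\|A_fh\|_2\asymp\|\beta(h,\cdot)\|_{V^*}$. If $f+h\in\mathcal F_{2M}$, both are comparable to $\|u_{f+h}-u_f\|_2$.

Define norms depending on $R$ by
$$\|h\|_X^2=\|h\|_{H^s}^2+R^{2s}\|h\|_2^2,\qquad\|z\|_Z^2=\|z\|_V^2+R^4\|z\|_2^2 .$$
By interpolation, $\|h\|_{H^j}\lesssim R^{j-s}\|h\|_X$ for $0\le j\le s$, and $\|z\|_{H^1}\lesssim R^{-1}\|z\|_Z$.

**Lemma 5.** For $h\in H^s$ and $z\in V$,
$$\|h\|_X\lesssim\|h\|_{H^s}+\varepsilon^{-1}\|\beta(h,\cdot)\|_{Z^*},\tag{3}$$
$$\|z\|_Z\lesssim\|z\|_V+\varepsilon^{-1}\|\beta(\cdot,z)\|_{X^*}.\tag{4}$$

*Proof.* Put $B=fb$, so that $\operatorname{div}B=g$.

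For (3), let $v=h/f$ and $z=(1-e^{Ru})v\in V$. Integration by parts gives
$$\beta(h,z)=\frac12\int\big[g(1-e^{Ru})+Re^{Ru}f|b|^2\big]v^2\gtrsim\|h\|_2^2,$$
because $|u|+|b|\gtrsim1$. Also $\|z\|_Z\lesssim R^2\|h\|_2+\|h\|_{H^2}\lesssim R^{2-s}\|h\|_X$. Therefore
$$R^{2s}\|h\|_2^2\lesssim\varepsilon^{-1}\|\beta(h,\cdot)\|_{Z^*}\|h\|_X,$$
which gives (3).

For (4), extend $z$ by zero to an element of $H^1(\mathbb R^d)$, and extend $B$ to a Lipschitz field. Let
$$I=\int (P_Rz)\,B\cdot\nabla z=-\beta(fP_Rz,z),\qquad \rho=R^{-1}\|z\|_2\|\nabla z\|_2 .$$
By (1), integration by parts, and $\|z-P_Rz\|_2\lesssim R^{-1}\|\nabla z\|_2$,
$$I=\int zB\cdot\nabla P_Rz+O(\rho)=-I-\int gz^2+O(\rho).$$
Since $\|fP_Rz\|_X\lesssim R^s\|z\|_2$, we obtain
$$R^2\|z\|_2\lesssim\varepsilon^{-1}\|\beta(\cdot,z)\|_{X^*}+R\|\nabla z\|_2 .$$
Finally, $R\|\nabla z\|_2\le\delta R^2\|z\|_2+C_\delta\|z\|_V$ for every $\delta>0$. ∎

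## 3. The estimator and proof of Theorem 1

### 3.1 Definition

Let $J=N^{1/(2s+2)}$ and $\Pi v=(P_J\mathcal Ev)|_{\mathcal O}$. The operators $\Pi$ are uniformly bounded on $L^2$, and $\Pi^*\to I$ strongly. The function $\bar u=\Pi u$ satisfies
$$\|u-\bar u\|_2\lesssim J^{-s-1}=\varepsilon,\tag{5}$$
and this norm is $o(\varepsilon)$ for fixed $f$. Draw an independent white noise $\mathbb W'$ and set
$$\hat u=\Pi(Y+i\varepsilon\mathbb W')=\bar u+\varepsilon\zeta,\qquad\zeta=\Pi(\mathbb W+i\mathbb W').$$

Let $\mathcal H=H^s\times V$, with product norm $|\cdot|$. Also put $\|(h,z)\|_R^2=\|h\|_X^2+\|z\|_Z^2$, with dual norm $\|\cdot\|_{R*}$. Define symmetric operators $\mathcal H\to\mathcal H^*$ by
$$\langle\mathsf D(p,y),(h,z)\rangle=(p,h)_{H^s}-(y,z)_V,\qquad\langle\Xi_v(p,y),(h,z)\rangle=\int v\,(L_hy+L_pz).$$
All forms are extended complex-bilinearly, without conjugation. Put $\mathbf g(h,z)=-\varepsilon^{-1}\int gz$, and consider the linear system
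$$(\mathsf D-\varepsilon^{-1}\Xi_{\hat u})(p,y)=\mathbf g.\tag{6}$$
For real $\hat u$, this is the optimality system for minimising $\|L_p\hat u-g\|_{V^*}^2+\varepsilon^2\|p\|_{H^s}^2$, where $L_p\hat u$ acts by $z\mapsto\int\hat uL_pz$.

Set $\tilde f=\operatorname{Re}p$ if the operator in (6) is invertible and $\|p\|_{H^s}\le N$. Otherwise set $\tilde f=0$. The estimator is
$$\hat f_N=\mathbb E[\tilde f\mid Y].$$
By Jensen's inequality it suffices to prove (a) and (c) for $\tilde f$.

Write $\omega=\omega_N(f,\ell)$. Since $A_f$ is bounded,
$$\omega\gtrsim\varepsilon\|\ell\|_{(H^s)^*}.\tag{7}$$
So (a) is trivial for bounded $N$, and we assume that $N$ is large.

### 3.2 The noiseless system

Let $\mathsf M=\mathsf D-\varepsilon^{-1}\Xi_{\bar u}$. For real $\mathbf x=(p,y)$,
$$\langle\mathsf M(p,y),(p,-y)\rangle=|\mathbf x|^2.\tag{8}$$
By Lax–Milgram, $\mathsf M$ is invertible and $|\mathsf M^{-1}\mathbf r|\le\|\mathbf r\|_{\mathcal H^*}$. We claim the stronger bound
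$$\|\mathsf M^{-1}\mathbf r\|_R\lesssim\|\mathbf r\|_{R*}.\tag{9}$$
It suffices to treat real $\mathbf r$. Let $\mathsf M\mathbf x=\mathbf r$ and $\rho=\|\mathbf r\|_{R*}$. Testing with $(0,z)$ and $(h,0)$, and using (5), gives
$$\varepsilon^{-1}\|\beta(p,\cdot)\|_{Z^*}+\varepsilon^{-1}\|\beta(\cdot,y)\|_{X^*}\lesssim\rho+|\mathbf x| .$$
By Lemma 5, $\|\mathbf x\|_R\lesssim\rho+|\mathbf x|$. By (8), $|\mathbf x|^2\le\rho\|\mathbf x\|_R$. Together these give (9).

Put $\boldsymbol\ell(h,z)=\ell(h)$, and define
$$\mathbf x_0=\mathsf M^{-1}\mathbf g,\qquad\mathbf k=(k_1,k_2)=\mathsf M^{-1}\boldsymbol\ell .$$
Testing the equation for $\mathbf k$ with $(0,z)$ gives $\|\beta(k_1,\cdot)\|_{V^*}\lesssim\varepsilon|\mathbf k|$. By (8), (2) and the definition of $\omega$, we get $|\mathbf k|^2=\ell(k_1)\lesssim\omega|\mathbf k|$. With (3), this yields
$$|\mathbf k|+\|k_1\|_X\lesssim\omega.\tag{10}$$
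Testing with $(h,0)$ shows that $z_R=k_2/\varepsilon$ satisfies
$$\|\ell+\beta(\cdot,z_R)\|_{(H^s)^*}+\varepsilon\|z_R\|_V\lesssim\omega.\tag{11}$$

The residual $\mathbf r_0=\mathsf M(f,0)-\mathbf g$ is
$$\mathbf r_0(h,z)=(f,h)_{H^s}+\varepsilon^{-1}\int(u-\bar u)L_fz .$$
It is bounded in $\mathcal H^*$ by (5). Hence $|\mathbf x_0|\lesssim1$, and by symmetry of $\mathsf M$,
$$|\boldsymbol\ell(\mathbf x_0)-\ell(f)|=|\mathbf r_0(\mathbf k)|\lesssim\omega.\tag{12}$$

### 3.3 The noise

We need three estimates.

*Operator norm.* We have
$$\|L_hz\|_1\lesssim\|h\|_2\|z\|_V+\|h\|_{H^1}\|z\|_{H^1}\lesssim R^{-s}\|h\|_X\|z\|_Z .$$
By (9), both $\Xi_\zeta$ and $\mathsf M^{-1}\Xi_\zeta$ therefore have norm at most $\theta:=CR^{-s}\|\zeta\|_\infty$ in the $R$-norms.

The Gaussian variables $\zeta(x)$ and $\nabla\zeta(x)$ have standard deviations $O(J^{d/2})$ and $O(J^{d/2+1})$. For $m>d$, the inequality $\|\zeta\|_\infty\lesssim\|\zeta\|_m^{1-d/m}\|\zeta\|_{W^{1,m}}^{d/m}$ gives $(\mathbb E\|\zeta\|_\infty^m)^{1/m}\lesssim J^{d/2+d/m}$. Now
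$$\frac{d/2}{2s+2}<\frac{s-1}{2s+2}<\frac{s}{2s+4}.$$
So there is $\alpha>0$ such that
$$(\mathbb E\theta^m)^{1/m}\le C_mN^{-2\alpha}\quad\text{for all }m\ge1.\tag{13}$$

*Variance of a matrix element.* Since $\Pi$ is bounded on $L^2$, fixed vectors $\mathbf x,\mathbf x'$ satisfy
$$\mathbb E|\langle\Xi_\zeta\mathbf x,\mathbf x'\rangle|^2\lesssim|\mathbf x|^2|\mathbf x'|^2.\tag{14}$$

*Action on $\mathbf k$.* After decreasing $\alpha$,
$$\mathbb E\|\Xi_\zeta\mathbf k\|_{R*}^2\lesssim N^{-\alpha}\omega^2.\tag{15}$$
For the component $(k_1,0)$ this follows from (10) and (13). For $(0,k_2)$, take an orthonormal basis $(h_j)$ of $X$. Then
$$\mathbb E\|\Xi_\zeta(0,k_2)\|_{R*}^2\lesssim\sum_j\|L_{h_j}k_2\|_2^2\lesssim\|k_2\|_V^2\,\sup_x\sum_j\big(h_j(x)^2+|\nabla h_j(x)|^2\big).$$
By Parseval's identity the supremum is $O(R^{2(s'-s)})$, because $\|h\|_{C^1}\lesssim R^{s'-s}\|h\|_X$ for $d/2+1<s'<s$. This proves (15).

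### 3.4 Proof of (a)

By (13), the event $\{\theta>N^{-\alpha}\}$ has probability smaller than any power of $1/N$. Since $\|\tilde f\|_{H^s}\le N$, it contributes $o(\varepsilon)\|\ell\|$ to the root mean squared error.

Off this event, (6) reads $(\mathsf M-\Xi_\zeta)\mathbf x=\mathbf g$, and its solution is $\mathbf x=\sum_{n\ge0}(\mathsf M^{-1}\Xi_\zeta)^n\mathbf x_0$. We have $|\mathbf x|\le2\|\mathbf x_0\|_R\lesssim R^s$, so the truncation is inactive. By symmetry,
$$\boldsymbol\ell(\mathbf x)=\boldsymbol\ell(\mathbf x_0)+\sum_{n\ge1}G_n(\zeta,\dots,\zeta),$$
where
$$G_n(\zeta_1,\dots,\zeta_n)=\langle\Xi_{\zeta_n}\mathbf x_0,\ \mathsf M^{-1}\Xi_{\zeta_{n-1}}\cdots\mathsf M^{-1}\Xi_{\zeta_1}\mathbf k\rangle .$$
The terms with $n>1/\alpha$ sum to $O(\|\ell\|R^sN^{-1})=o(\varepsilon)\|\ell\|$.

For the remaining terms, expand $\zeta=\sum_j\xi_j\Pi e_j$, where $(e_j)$ is an orthonormal basis of $L^2$ and the $\xi_j$ are independent circular complex Gaussians. The series converges in $L^m(\mathbb P;C(\overline{\mathcal O}))$ for every $m$. Because $\mathbb E\xi_i\xi_j=0$, Wick's formula pairs each factor $\zeta$ only with a factor $\bar\zeta$. This is the purpose of the imaginary noise. With independent copies $\zeta_1,\dots,\zeta_n$ of $\zeta$, and summing over permutations $\pi$,
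$$\mathbb E|G_n(\zeta,\dots,\zeta)|^2=\sum_{\pi}\mathbb E\,G_n(\zeta_1,\dots,\zeta_n)\overline{G_n(\zeta_{\pi1},\dots,\zeta_{\pi n})}\le n!\,\mathbb E|G_n(\zeta_1,\dots,\zeta_n)|^2 .$$
Integrate in $\zeta_n$ using (14), then in $\zeta_{n-1},\dots,\zeta_2$ using (13), and finally in $\zeta_1$ using (9) and (15). This gives
$$\mathbb E|G_1|^2\lesssim\omega^2,\qquad\mathbb E|G_n|^2\le C_nN^{-\alpha}\omega^2\quad(n\ge2).\tag{16}$$
Together with (7) and (12), this proves (a).

### 3.5 Proof of (b) and (c)

For (b), let $h$ attain the supremum defining $\omega$, and put $f'=f+\gamma h$. By (2), $\|u_{f'}-u_f\|_2\le C\gamma\varepsilon\le\varepsilon$ for small $\gamma_0$. The two laws then have Kullback–Leibler divergence at most $1/2$, hence total variation distance at most $1/2$. Le Cam's two-point bound gives (b).

For (c), write $\varphi=L_fw$ with $w\in V$, so that $\ell=-\beta(\cdot,w)$. Then
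$$(\mathsf M(0,\varepsilon w)-\boldsymbol\ell)(h,z)=-\varepsilon(w,z)_V+\int(u-\bar u)L_hw .$$
Every fixed element of $\mathcal H^*$ has norm $\|\cdot\|_{R*}$ tending to zero, because $L^2\times L^2$ is dense in $\mathcal H^*$. Since $\|u-\bar u\|_2=o(\varepsilon)$, estimate (9) gives
$$|\mathbf k-(0,\varepsilon w)|=o(\varepsilon),\qquad|\mathbf x_0-(f,0)|=o(1).$$
Hence $\mathbf r_0(\mathbf k)=o(\varepsilon)$. By (14), $\operatorname{Re}G_1=\varepsilon\mathbb W(\Pi^*\varphi)+o(\varepsilon)$ in mean square. The other terms are $o(\varepsilon)$ by (16), because $\omega\le\varepsilon\|\varphi\|_2$. This proves the convergence.

The identity $\beta(fz,z)=\frac12\int gz^2$ shows that $A_f^*$ is injective. So $\varphi$ is the unique representer, and $\|\varphi\|_2^2$ is the efficient variance. ∎

## 4. Proof of Theorem 2

### 4.1 The flow

From now on constants may depend on $\psi$. Extend $b$ by $\mathcal E$. Trajectories that leave $\mathcal O$ cannot return, so $\psi_t=\psi\circ\phi_t$ vanishes off $\{\tau>t\}$. Since $u$ increases along the flow in $\mathcal O$, all $\psi_t$ are supported in a compact set $K\subset\mathcal O$ independent of $f$ and $t$.

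For $t<\tau(x)$, Liouville's formula gives
$$\det D\phi_t(x)=\frac{f(x)}{f(\phi_tx)}\exp\int_0^t\frac gf(\phi_\sigma x)\,d\sigma\gtrsim e^{c_0t}$$
with $c_0>0$. Thus $|\{\tau>t\}|\lesssim e^{-c_0t}$, and $w=w_f=-\int_0^\infty\psi_t\,dt$ converges in every $L^m$ with $m<\infty$. From $\partial_t\psi_t=b\cdot\nabla\psi_t$ we get
$$\int h\psi=-\int\operatorname{div}(hb)\,w,\qquad h\in H^1(\mathbb R^d).\tag{17}$$
Taking $h=\psi$ shows that $\|w\|_2\asymp1$.

Write $\Delta_aF=F(\cdot+a)-F$. By Plancherel's theorem, for $0<r\le1$,
$$\Omega_f(r)^2\asymp\int\min(1,r^4\langle\xi\rangle^4)|\hat w(\xi)|^2d\xi\asymp r^4+\sup_{|a|\le r}\|\Delta_a^2w\|_2^2.$$
Split the integral defining $w$ at $t=(4/c_0)\log(1/r)$. For $p\le4$ and $\delta>0$ this shows that
$$\|\Delta_a^2\psi_t\|_2^2\lesssim|a|^pe^{\delta t}\ \text{ for all }a,t\quad\Longrightarrow\quad\Omega_f(r)\lesssim r^{p/2-2\delta/c_0}.\tag{18}$$

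Let $\Lambda_t(x)=\int_0^t\lambda_{\max}(D^2u(\phi_\sigma x))\,d\sigma$. Then $\|D\phi_{t-\sigma}(\phi_\sigma x)\|\le e^{\Lambda_t-\Lambda_\sigma}$ for $\sigma\le t<\tau(x)$. The first and second variational equations give
$$|\nabla\psi_t|\lesssim1_{\tau>t}\,e^{\Lambda_t},\qquad|D^2\psi_t|\lesssim1_{\tau>t}\,e^{\Lambda_t}\Big(e^{\Lambda_t}+\int_0^te^{\Lambda_\sigma}|D^2b|\circ\phi_\sigma\,d\sigma\Big).\tag{19}$$
The second variational equation holds almost everywhere, by approximating $b$ in $W^{2,q}$ by smooth fields.

### 4.2 The first inequality in (a)

Let $\|h\|_{H^s}\le1$ and $\|A_fh\|_2\le\varepsilon$, and extend $h$ by $\mathcal E$. By (3), $\|h\|_{H^j}\lesssim R^{j-s}$ for $j=0,1$. Put $P^\perp=1-P_R$. Applying (17) to $h$ and to $P^\perp h$ gives
$$\int h\psi=-\langle\operatorname{div}(hb),P_Rw\rangle+\langle h,P^\perp\psi\rangle-\langle\operatorname{div}([P^\perp,b]h),w\rangle.\tag{20}$$

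For the first term, choose $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near $K$. The part with $\chi P_Rw$ is at most
$$C\varepsilon\|P_Rw\|_{H^2}\lesssim R^{-s}\Omega_f(1/R).$$
The part with $(1-\chi)P_Rw$ decays faster than any power of $R$, and so does the second term of (20). Both are harmless because $\Omega_f(1/R)\gtrsim R^{-2}$.

For the third term, by the definition of $\Omega_f$ it suffices to show
$$\|[P^\perp,b]h\|_{H^1}\lesssim R^{-s},\qquad\|[P^\perp,b]h\|_{H^{-1}}\lesssim R^{-s-2}.\tag{21}$$
Write $b=b_1+b_2$ with $b_1=P_{R/4}b$. The function $[P^\perp,b_1]h$ has spectrum in $R/2\le|\xi|\le5R/2$, and its $L^2$ norm is $O(R^{-s-1})$ by (1). So it satisfies (21).

Since $b\in C^1\cap W^{2,q}$,
$$\|b_2\|_\infty\lesssim R^{-1},\qquad\|\nabla b_2\|_\infty\lesssim1,\qquad\|b_2\|_q\lesssim R^{-2}.$$
Hence $b_2h$ and $b_2P^\perp h$ are $O(R^{-s})$ in $H^1$. It follows that $\|P^\perp(b_2h)\|_{H^{-1}}\lesssim R^{-s-2}$. Finally, $H^1\subset L^{2q/(q-2)}$ because $q>d$, so
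$$\|b_2P^\perp h\|_{H^{-1}}\lesssim\|b_2\|_q\|h\|_2\lesssim R^{-s-2}.$$
This proves (21).

### 4.3 The second inequality in (a), and (b)

Assume that the sum is finite. Put $R_j=2^jR$, and let $z_j=z_{R_j}$ be given by (11). Apply (4) at scale $R_j$ to $z_{j+1}-z_j$. Since $\omega$ is nonincreasing,
$$\|z_{j+1}-z_j\|_2\lesssim R_j^s\omega(R_j).$$
So $z_j\to z_\infty$ in $L^2$.

By (11) and (17), the zero extension of $v=z_\infty-w$ satisfies $b\cdot\nabla v=0$ in distributions on $\mathbb R^d$. As $b$ is $C^1$, the function $v$ is invariant under the flow. Almost every trajectory exits, so $v=0$. The inequality now follows from
$$\Omega_f(1/R)\lesssim\|\chi(w-z_0)\|_2+R^{-2}\|z_0\|_V.$$

By (a), for $0<\sigma\le2$ we have $\omega(R)=O(R^{-s-\sigma})$ if and only if $\Omega_f(r)=O(r^\sigma)$. Also $\omega(R)=O(R^{-s})$ always holds. With (7), this gives (b).

### 4.4 Proof of (c)

We use Yomdin's theorem [10]: if $F$ is a $C^\infty$ diffeomorphism of a compact manifold and $S$ is a compact smooth submanifold, then
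$$\limsup_n n^{-1}\log\operatorname{vol}F^n(S)\le h_{\rm top}(F).$$

Extend $u$ smoothly to a large torus. The nonwandering set of its gradient flow consists of fixed points, so the flow has zero topological entropy. Apply the theorem to $F=\mathrm{id}\times\phi_1$ and the diagonal. The volume of the graph of $\phi_n$ dominates $\int\|D\phi_n\|$. Hence $\|\nabla\psi_t\|_1\le C_\delta e^{\delta t}$ for every $\delta>0$, and
$$\|\Delta_a\psi_t\|_2^2\le2\|\psi\|_\infty|a|\,\|\nabla\psi_t\|_1\lesssim|a|e^{\delta t}.$$
Now apply (18) with $p=1$. ∎

## 5. Proof of Theorem 3

### 5.1 Upper bound

Let $H=D^2u(x_f)$, $\lambda=\lambda_{\max}(H)$, $Q=\operatorname{tr}H$ and $T=Q/\lambda$. Backward trajectories enter a neighbourhood of $x_f$ in bounded time and then converge exponentially. By compactness this is uniform over $\mathcal B_\eta$. Since $D^2u$ is Hölder continuous,
$$\int_0^{\tau(x)}\|D^2u(\phi_tx)-H\|\,dt\lesssim1 .$$
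So on $\{\tau>t\}$ we have $e^{\Lambda_t}\asymp e^{\lambda t}$ and $\det D\phi_t\asymp e^{Qt}$. Consequently
$$|\{\tau>t\}|\lesssim e^{-Qt},\qquad\|1_{\tau>t}\,D^2b\circ\phi_t\|_q\lesssim e^{-Qt/q}.$$
As $Q/q\le d\lambda/q<\lambda$, estimate (19) gives $\|D^2\psi_t\|_q\lesssim e^{(2\lambda-Q/q)t}$.

For $t\le t'$, Hölder's inequality on $\{\tau>t'\}$ now yields
$$|\langle D^2\psi_t,D^2\psi_{t'}\rangle|\lesssim e^{(2\lambda-Q/2)(t+t')}\,e^{-Q(1/2-1/q)(t'-t)}.$$
Put $z=-\int_0^{t_0}\psi_t\,dt$, where $e^{\lambda t_0}=R$. Since $q>2$, Young's convolution inequality gives
$$\|z\|_{H^2}^2\lesssim\int_0^{t_0}e^{(4\lambda-Q)t}dt\lesssim\int_1^R\rho^{3-T}d\rho.$$
Also $\|w-z\|_2\lesssim R^{-T/2}$, and $R^{4-T}=1+(4-T)\int_1^R\rho^{3-T}d\rho$. Hence $R^{-s}\Omega_f(1/R)\lesssim a_N(T)$, and Theorems 1(a) and 2(a) give (a).

The upper bounds in (b) and (c) follow, because $a_N$ is decreasing in $T$ and $a_N(T_0-1/\log N)\lesssim a_N(T_0)$.

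### 5.2 Lower bounds

We use three results of [5], for a smooth single-well $f$.

1. If (C) fails, the linearised minimax risk is $\gtrsim a_N(T(f))$ (Theorem 3.1). Hence so is $\omega_N(f,\psi)$.
2. If (C) holds, then $w_f$ is smooth (Proposition S2.4).
3. For smooth $\tilde u$ near $u_f$ in $C^{j+2}$ and smooth $F$, the equation $\operatorname{div}(h\nabla\tilde u)=F$ has a smooth solution with $\|h\|_{C^j}\lesssim\|F\|_{C^j}$, uniformly in $\tilde u$ (Lemma S6.1).

**Lemma 6.** Arbitrarily close in $H^s$ to any smooth single-well $f$, there is a smooth single-well $f_1$ with $T(f_1)=T(f)$ at which (C) fails.

*Proof.* Assume that (C) holds at $f$. Choose a nonconstant trajectory $\gamma$ on which $\psi\not\equiv0$.

We claim that some $v\in C_c^\infty(\mathcal O\setminus\{x_f\})$ has $\int(\nabla v\cdot\nabla w)(\gamma(t))\,dt\ne0$. Suppose not. Testing with $v$ vanishing on $\gamma$ shows that $\nabla w(\gamma(t))=a(t)\dot\gamma(t)$. Testing with general $v$ then shows that $a$ is constant. Since $w=0$ near $\partial\mathcal O$, we get $a=0$. So $\psi=b\cdot\nabla w=0$ on $\gamma$, a contradiction.

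After multiplying by a cutoff, we may assume that $\operatorname{supp}v$ misses some other trajectory $\gamma'$. Put $\tilde u=u+\delta v$ with $\delta>0$ small. By result 3, there is $h=O(\delta)$ in $H^s$ with $\operatorname{div}(h\nabla\tilde u)=-\delta L_fv$. Then $\tilde u=u_{f+h}$, and the critical point and its Hessian are unchanged.

Along any nonconstant trajectory of $\nabla\tilde u$,
$$\int\psi\,dt=-w(x_f)-\delta\int\nabla v\cdot\nabla w\,dt.$$
The last integral vanishes on $\gamma'$. For small $\delta$ it is nonzero on the trajectory that starts along $\gamma$. So (C) fails at $f+h$. ∎

For (b), apply Lemma 6 at $f_0$, and then Theorem 1(b) at $f_1$ with a small fixed $\gamma$. The alternative $f'$ lies in $\mathcal B_\eta$. Interpolating between $L^2$ and $H^{s+1}$ gives $\|u_{f'}-u_{f_1}\|_{C^2}=O(N^{-\delta})$ for some $\delta>0$. Thus $T(f')=T_0+O(N^{-\delta})$, so $f'$ belongs to the class in (b) for large $N$. Result 1 gives the lower bound.

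For (c), apply the same argument at every smooth $f$ in the interior of $\mathcal B_\eta$. It gives $\mathfrak R_N(\mathcal B_\eta)\gtrsim a_N(T(f))$, with a constant depending on $f$. Such $f$ are dense in $\mathcal B_\eta$, and $T$ is continuous. ∎

## 6. Proof of Theorem 4

Write $u_0=u_{f_0}$ and $b_0=\nabla u_0$. Let $W^u(c)$ and $W^s(c)$ be the invariant manifolds of $b_0$, and let $E_c^\pm$ be the positive and negative spectral subspaces of $H_c$. Put $\nu=\min_c\dim E_c^+$, so that $\nu\ge T_*\ge1$.

We use the unstable manifold theorem and the following form of the inclination lemma [7]. If $x\in W^s(c)$ and $E$ is a complement of $T_xW^s(c)$, then $(\phi_tx,D\phi_tE)\to(c,E_c^+)$ under the flow of $b_0$.

### 6.1 A volume estimate

**Lemma 7.** Let $\kappa\in C(\overline{\mathcal O})$ satisfy $\kappa(c)<Q_c$ at every critical point. For a field $b$, a time $t\ge0$ and a ball $A$ of radius $r\le1$, put
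$$F_{t,A}(x)=1_{\tau(x)>t}\,1_A(\phi_tx)\exp\int_0^t\kappa(\phi_\sigma x)\,d\sigma .$$
Then $\int F_{t,A}\,dx\lesssim r^\nu$, uniformly in $t$, $A$ and all $b$ in a $C^1$-neighbourhood of $b_0$.

*Proof.* Let $E$ be a subspace with $\dim E\ge\nu$. An *$(E,\rho)$-graph* is a $C^1$ submanifold of dimension $\dim E$, not necessarily connected, all of whose chords make an angle at most $\rho$ with $E$. Call $(x,E)$ *good* if there are $\rho,C>0$ such that
$$\int_DF_{t,A}\,d\mathrm{vol}_D\le Cr^\nu$$
for all $t$ and $A$, all $(E,\rho)$-graphs $D\subset B(x,\rho)$, and all $b$ with $\|b-b_0\|_{C^1}\le\rho$.

For bounded $t$ this bound is automatic, because $\phi_t$ is bi-Lipschitz. Goodness has the following properties.

* If the $b_0$-trajectory of $x$ exits, then every $(x,E)$ is good, since nearby exit times are bounded.
* Goodness is an open condition on $(x,E)$.
* Goodness passes to larger subspaces, by slicing and Fubini's theorem.
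* If a forward image of $(x,E)$ under the $b_0$-flow is good, then so is $(x,E)$. Indeed, the flow over a fixed time depends continuously on $b$ in $C^1$, and it maps small graphs to small graphs.

With the inclination lemma, these give:

($*$) If $(c,E_c^+)$ is good, $x\in W^s(c)$ and $E+T_xW^s(c)=\mathbb R^d$, then $(x,E)$ is good.

We prove that every $(c,E_c^+)$ is good, by downward induction on $u_0(c)$. Each $y\in W^u(c)\setminus\{c\}$ either exits or converges to a higher critical point. By transversality, ($*$) and the induction hypothesis, $(y,T_yW^u(c))$ is good.

Choose coordinates $(x^+,x^-)\in E_c^+\times E_c^-$, tangent to the identity at $c$, in which $W^u_{\rm loc}(c)=\{x^-=0\}$. Let $U$ be a small product of open balls, and let $\Phi=\phi_1$ be the time-one map of $b$. Let $D\subset B(c,\rho)$ be an $(E_c^+,\rho)$-graph, and put
$$D_0=D,\qquad D_{n+1}=\Phi(D_n)\cap U.$$

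On $U$, the derivative of $\Phi$ is close to $e^{H_c}$. So $\Phi$ does not shorten the $E_c^+$-component of a chord of slope at most one, and $\|\partial\Phi^-/\partial x^-\|\le\vartheta<1$. By invariance of $\{x^-=0\}$ under $b_0$, both $\Phi^-(x^+,0)$ and $\partial\Phi^-/\partial x^+$ tend to zero as $\rho+|x^-|\to0$.

Thus the heights $h_n=\sup_{D_n}|x^-|$ satisfy $h_{n+1}\le\vartheta h_n+o(1)$ as $\rho\to0$. The maximal chord slopes of the $D_n$ then satisfy the same recursion. Both are therefore $o(1)$, uniformly in $n$.

It follows that $D_n\setminus\Phi^{-1}U$ lies within $o(1)$ of a fixed compact subset of $W^u(c)\setminus\{c\}$. Cover that subset by finitely many small balls on which goodness of $(y,T_yW^u(c))$ applies. For small $\rho$ we obtain
$$\int_{D_n\setminus\Phi^{-1}U}F_{t,A}\lesssim r^\nu\quad\text{uniformly in }n,t,A.$$

Put $3\delta=Q_c-\kappa(c)$. For small $U$ and $\rho$, the Jacobian of $\Phi$ along $D_n$ is at least $e^{Q_c-\delta}$, and $\int_0^1\kappa\circ\phi_\sigma\,d\sigma\le\kappa(c)+\delta$ on $U$. Split $D$ according to the largest integer $n\le t$ for which the iterates $0,\dots,n$ lie in $U$. This gives
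$$\int_DF_{t,A}\le\sum_{n<\lfloor t\rfloor}e^{-\delta n}\int_{D_n\setminus\Phi^{-1}U}F_{t-n,A}+\int_{D_{\lfloor t\rfloor}}F_{t-\lfloor t\rfloor,A}\lesssim r^\nu .$$
This completes the induction.

Every $b_0$-trajectory exits or converges to a critical point, so every $(x,\mathbb R^d)$ is good. Compactness of $\overline{\mathcal O}$ finishes the proof. ∎

### 6.2 Proof of (a)

Let $p=\min(T_*,4)$, and let $\mu_t$ be the image under $\phi_t$ of the measure $1_{\tau>t}e^{p\Lambda_t}dx$. Fix $\delta>0$ and apply Lemma 7 with $\kappa=p\lambda_{\max}(D^2u_0)-\delta$. For small $\eta$, uniformly over $f\in\mathcal B_\eta$,
$$\mu_t(A)\lesssim e^{2\delta t}r^\nu.\tag{22}$$

If $p\le2$, then (19) and boundedness of $\psi$ give
$$\|\Delta_a^2\psi_t\|_2^2\lesssim|a|^p\|\nabla\psi_t\|_p^p\lesssim|a|^pe^{2\delta t}.$$

Now let $p>2$. Let $F_j$ be the Littlewood–Paley pieces of $D^2b$. Reproducing $F_j$ by a Schwartz kernel at scale $2^{-j}$, and using (22) and Bernstein's inequality, gives
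$$\|F_j\|_{L^p(\mu_t)}\lesssim e^{2\delta t/p}2^{j(d-\nu)/p}\|F_j\|_p\lesssim e^{2\delta t/p}2^{j(d/2-\nu/p)}\|F_j\|_2 .$$
Since $\nu\ge p$ and $s-2>d/2-1$, these bounds sum to $\|D^2b\|_{L^p(\mu_t)}\lesssim e^{2\delta t/p}$. By (19) and Hölder's inequality, $\|D^2\psi_t\|_{p/2}\lesssim(1+t)e^{4\delta t/p}$. As $1<p/2\le2$,
$$\|\Delta_a^2\psi_t\|_2^2\lesssim\|\Delta_a^2\psi_t\|_{p/2}^{p/2}\lesssim|a|^pe^{3\delta t}.$$

In both cases, (18) gives $\Omega_f(r)\lesssim r^{p/2-6\delta/c_0}$ on $\mathcal B_\eta$. Since $\delta$ is arbitrary, Theorems 1 and 2 give the two inequalities.

If $T_*>4$, take instead $\kappa=4\lambda_{\max}(D^2u_0)+2\delta$ with $\delta$ small. Then (22) holds with $e^{-\delta t}$ in place of $e^{2\delta t}$. The same argument gives $\|D^2\psi_t\|_2\lesssim e^{-\delta t/4}$. So $w_f$ is bounded in $H^2$ over $\mathcal B_\eta$, and the risk is $O(N^{-1/2})$. The matching lower bound follows from (7) and Theorem 1(b).

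### 6.3 Proof of (b)

By Theorems 1(b) and 2(b), $e(\mathcal B_\eta)\le\mathsf e(\mathsf T(f_0,\psi))$. So it suffices to prove $\mathsf T(f_0,\psi)\le Q_c/\lambda_c$ at a minimising critical point $c$. We work at $f_0$ and write $\lambda=\lambda_c$.

*The exceptional subspace.* By transversality, each $W^u(c)\cap W^s(c')$ has positive codimension in $W^u(c)$. Hence some trajectory $\gamma\subset W^u(c)$ exits. The function $w$ is smooth on the open set $\{\tau<\infty\}$. Differentiating $b_0\cdot\nabla w=\psi$ shows that, along backward trajectories, $\xi=\nabla w$ solves
$$\dot\xi=(D^2u_0)\xi-\nabla\psi.\tag{23}$$
Since $D^2u_0(\gamma(-t))-H_c$ is integrable in $t$, Gronwall's inequality and variation of constants show that
$$\mathfrak n(\psi)=\lim_{t\to\infty}e^{-\lambda t}\nabla w(\gamma(-t))$$
exists. It lies in the top eigenspace of $H_c$, and it is linear and $C^1$-continuous in $\psi$.

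The map $\mathfrak n$ is not zero. Take $\gamma(0)$ close to $c$, and let $\xi_0$ be a top eigenvector. The solution of the homogeneous version of (23) starting at $\xi_0$ then has a nonzero normalised limit. Choose $\psi$ equal to the constant $\xi_0\cdot b_0(\gamma(0))$ near the closure of $\gamma((-\infty,0])$. Adding to $\psi$ a function supported in a flow box downstream adds an arbitrary first integral to $w$ near $\gamma(0)$. We can therefore arrange $\nabla w(\gamma(0))=\xi_0$, which gives $\mathfrak n(\psi)\ne0$.

If $\dim E_c^+=1$, then $c$ is minimising and $|b_0(\gamma(-t))|\lesssim e^{-\lambda t}$. In that case $b_0\cdot\nabla w=\psi$ shows that $\psi(c)\neq0$ implies $\mathfrak n(\psi)\ne0$.

It remains to prove the bound when $\mathfrak n(\psi)\neq0$.

*A set on which $\nabla w$ is large.* Fix a small $\delta>0$, and a ball around $c$ on which $\|D^2u_0-H_c\|\le\delta$. Write $\xi=\xi'+\xi''$, where $\xi'$ is the component in the top eigenspace. Within this ball, (23) preserves the region
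$$\mathcal C=\{|\xi''|<|\xi'|,\ \ \delta|\xi'|>\|\nabla\psi\|_\infty\}.$$
Indeed, in $\mathcal C$ we have $|\dot\xi-H_c\xi|\le3\delta|\xi'|$, and $6\delta$ is smaller than the spectral gap below $\lambda$. Moreover, $|\xi'|$ grows there at rate at least $\lambda-3\delta$.

Take a much smaller box $U$, as in Lemma 7. Since $\mathfrak n(\psi)\ne0$, there is a ball $B\subset U$, centred on $\gamma\cap W^u_{\rm loc}(c)$, such that $\tau$ is bounded and $\nabla w\in\mathcal C$ on $2B$. Let
$$S_n=\{x:\ \phi_jx\in U\text{ for }j=0,\dots,n,\ \ \phi_nx\in B\}.$$
Then $|\nabla w|\gtrsim e^{(\lambda-3\delta)n}$ on $S_n$.

Consider the discs $U\cap\{x^-=\text{const}\}$ with $|x^-|$ small. Their iterates, restricted to $U$ at each step, are graphs over the whole $x^+$-ball, with small height and slope. So they meet $B$ in sets of volume $\gtrsim1$. The Jacobian of each step along them is at most $e^{Q_c+\delta}$. By Fubini's theorem,
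$$|S_n|\gtrsim e^{-(Q_c+\delta)n}.$$

*Conclusion.* A point within a small multiple of $e^{-(\lambda+\delta)n}$ of $S_n$ stays near $c$ until time $n$, and then lies in $2B$. By (19), $|D^2w|\lesssim e^{2(\lambda+\delta)n}$ at such points.

Put $r=c_1e^{-(\lambda+5\delta)n}$ with $c_1$ small. At each point of $S_n$, Taylor's formula gives $|\Delta_aw|\gtrsim e^{-8\delta n}$ for one of the $d$ coordinate vectors $a$ of length $r$. Hence
$$\sup_{|a|\le r}\|\Delta_aw\|_4^4\gtrsim e^{-(Q_c+33\delta)n}.\tag{24}$$

Suppose that $w\in H^{T/2}$ with $0<T\le4$. Since $w\in L^m$ for every finite $m$, complex interpolation puts $w$ in the Bessel potential space $H^{T'/4,4}$ for every $0<T'<T$. So $\|\Delta_aw\|_4^4\lesssim|a|^{T'}$. Comparing with (24) as $n\to\infty$ gives $T'\lambda\le Q_c+33\delta$. Letting $\delta\to0$ and $T'\to T$ gives $T\le Q_c/\lambda$. ∎
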